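\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathsf e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Sharp range for blow-up outside a convex obstacle]{The sharp range of powers for negative energy blow-up of the nonlinear Schr\"odinger equation outside a convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing Schr\"odinger equation with nonlinearity $|u|^{p-1}u$ outside a compact convex set of $\R^d$, $d\ge2$, with Dirichlet boundary conditions. For every such obstacle and every $p\ge5$, we show that negative energy forces blow-up in finite time. Finite variance is assumed only for $p=5$. The range is optimal: if $p<5$, every smooth convex obstacle with positive mean curvature admits standing waves of arbitrarily negative energy. This disproves a conjecture of Landoulsi. The main tool is a vector field with constant divergence, built from the shadows of the obstacle, which replaces the gradient of the variance weight.
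\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Theta\subset\R^d$, $d\ge2$, be a nonempty compact convex set and let $\Omega=\R^d\setminus\Theta$. This paper concerns the equation
\begin{equation}\label{NLS}\tag{NLS$_\Omega$}
i\partial_tu+\Delta u=-|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0,
\end{equation}
whose mass and energy are
\[
M[u]=\int_\Omega|u|^2,\qquad E[u]=\frac12\int_\Omega|\nabla u|^2-\frac1{p+1}\int_\Omega|u|^{p+1}.
\]
For the Cauchy problem outside smooth obstacles we refer to \cite{BGT,PV,Iv} and to the summary in \cite[Proposition 1.1]{La}. Our arguments do not depend on a particular local theory. By a \emph{solution} on an interval $I\ni0$ we mean a distributional solution
\[
u\in C(I;H^1_0\cap L^{p+1})\cap L^p_{\rm loc}(I;L^{2p})
\]
with constant mass and energy. This class contains the $H^1_0$ solutions for $d=2$, the $H^2\cap H_0^1$ solutions for $d=3$, and the bounded $H^2\cap H^1_0$ solutions in any dimension. A maximal solution with $I$ bounded blows up in finite time, in both time directions.

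On $\R^d$, solutions with negative energy and finite variance blow up as soon as $p\ge1+\frac4d$ \cite{Gl}. Outside a smooth obstacle containing the origin, with unit normal $\nu$ pointing into $\Omega$, the identity behind this criterion becomes
\[
\frac{d^2}{dt^2}\int_\Omega|x|^2|u|^2=16E[u]-\frac{4(d(p-1)-4)}{p+1}\int_\Omega|u|^{p+1}+4\int_{\partial\Theta}|\nabla u|^2\,x\cdot\nu,
\]
and the last term has the wrong sign. Kavian \cite{Ka} treated star-shaped domains and, for $p\ge5$, domains with a spherical hole, using a radial weight with constant Laplacian. Landoulsi \cite[Theorems 1.2 and 1.3]{La} proved blow-up outside convex obstacles close to a ball. With $\varkappa=\max_{\partial\Theta}|x|/\min_{\partial\Theta}|x|$, his assumptions are
\[
\varkappa<\frac d{d-1},\qquad p\ge1+\frac4{d-\varkappa(d-1)},\qquad |x|u_0\in L^2,
\]
together with $E[u_0]<0$ if $d\ge3$, and $E[u_0]+C_\Theta M[u_0]<0$ for an explicit $C_\Theta>0$ if $d=2$. For reflection-symmetric obstacles and data that are odd in every coordinate, he reached all $p\ge1+\frac4d$. He conjectured that $p>1+\frac4d$ is enough in general \cite[Remark 1.6]{La}.

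We determine the correct range. Our first result removes the condition on the shape, the dependence of $p$ on the shape, the mass correction in dimension two and, for $p>5$, the decay assumption.

\begin{theo}\label{T1}
Let $\Theta$ be any nonempty compact convex set and let $p\ge5$. Let $u$ be a solution of \eqref{NLS} on $I$ with $E[u_0]<0$. If $p=5$, assume also that $|x|u_0\in L^2(\Omega)$. Then $I$ is bounded.
\end{theo}

Our second result shows that the exponent $5$ cannot be lowered.

\begin{theo}\label{T2}
Let $\Theta$ be a smooth compact convex body whose boundary has positive mean curvature, and let $1<p<5$. There are $\lambda_n\to\infty$ and positive, bounded, exponentially decaying functions $\Phi_n\in H^2\cap H^1_0(\Omega)$ such that $e^{i\lambda_nt}\Phi_n$ solves \eqref{NLS} and
\[
E[\Phi_n]\to-\infty,\qquad E[\Phi_n]/M[\Phi_n]\to-\infty .
\]
\end{theo}

Thus, outside any smooth convex obstacle with positive mean curvature, \emph{Glassey's criterion holds if and only if $p\ge5$}. In particular the conjecture above is false. For a ball its failure can also be seen directly, because radial functions obey the one-dimensional Gagliardo--Nirenberg inequality. Theorem \ref{T2} shows that it is not an effect of symmetry.

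\begin{rem}
In the mass-supercritical and energy-subcritical range, data with negative energy satisfy the ground state conditions for blow-up of Holmer and Roudenko \cite{HR}. Hence the symmetry assumption on the data in \cite[Theorem 1.7]{La} cannot be dropped when $p<5$. This applies to the cubic equation in dimension three.
\end{rem}

\begin{rem}\label{R}
Two borderline cases are not settled here. For $p=5$, negative energy and infinite variance, we only prove that $\|\nabla u(t)\|_{L^2}$ cannot stay bounded on an infinite time interval (compare \cite{DWZ} on $\R^d$). For $p<5$, we do not treat obstacles whose mean curvature vanishes somewhere.
\end{rem}

We now describe the proofs and their sources. As in \cite{Ka}, we look for a multiplier $X$ with constant divergence that vanishes on the obstacle. We do not require it to be a gradient, and this freedom leads to an explicit formula for every convex set. The formula was suggested by photometry: the light vector of a uniformly bright body is divergence free \cite{Ge}, and $X$ is the superposition of the light vectors of the parallel bodies of $\Theta$. The essential point is the inequality $DX\le I$.

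Without finite variance, we replace $X$ far from the obstacle by a bounded field that depends on $|u|^2$. The idea of a mass-dependent multiplier whose time derivative has a sign is due to Yang \cite{Ya}. It was extended by Liu and Yang \cite{LY} to $1+\frac4d<p\le1+\frac4{d-1}$ on $\R^d$. Our powers lie above that range, and we use a different construction, based on optimal transport at all scales.

The standing waves of Theorem \ref{T2} resemble a one-dimensional soliton wrapped around the obstacle. Radial layers of this kind appear in \cite{AMN}. Without symmetry there is a resonance, which we handle by the strategy that Malchiodi and Montenegro \cite{MM} devised for the Neumann problem: a very accurate approximate solution, and a choice of the frequency in a spectral gap.

Section \ref{S2} constructs the field $X$, and Section \ref{S3} contains the Pohozaev and virial identities. Theorem \ref{T1} is proved in Section \ref{S4} and Theorem \ref{T2} in Section \ref{S5}.

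Throughout, $u$ is extended by zero to $\Theta$, $j=\im(\bar u\nabla u)$, and $\|\cdot\|$ is the $L^2$ norm. For a vector field $Y$ we write $DY[\xi]=\re\sum_{i,k}\partial_iY_k\,\xi_i\bar\xi_k$.

\section{Properties of the shadow field}\label{S2}

Let $\rho(x)=\operatorname{dist}(x,\Theta)$, and $\nu=\nabla\rho$ on $\Omega$. Let $d\omega$ be the surface measure on $S^{d-1}$ divided by the volume of the unit ball of $\R^{d-1}$. For unit vectors $n$ we then have
\[
\int_{\omega\cdot n>0}\omega\,d\omega=n .
\]
So for a unit vector $\xi$, the measure $\mu_\xi=(\omega\cdot\xi)_+d\omega$ is a probability. Writing $2(\omega\cdot\xi)_+=|\omega\cdot\xi|+\omega\cdot\xi$, we find
\begin{equation}\label{half}
\mu_\xi\{\omega:\omega\cdot n\ge0\}=\tfrac12(1+n\cdot\xi).
\end{equation}
The \emph{shadow} of $\Theta$ in the direction $\omega$ is the closed convex set $\Theta_\omega=\Theta+[0,\infty)\omega$. We define
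\[
\rho_\omega(x)=\operatorname{dist}(x,\Theta_\omega)=\min_{s\ge0}\rho(x-s\omega),\qquad
X(x)=-\int_{S^{d-1}}\rho_\omega(x)\,\omega\,d\omega .
\]

\begin{prop}\label{PX}
The field $X$ is Lipschitz on $\R^d$ and vanishes on $\Theta$, and $X-x/d$ is bounded. For almost every $x\in\Omega$ and all $\xi\in\mathbb C^d$,
\begin{equation}\label{key}
\dv X=1,\qquad S[\xi]:=|\xi|^2-DX[\xi]\ge\tfrac12|\xi'|^2,\qquad\text{where }\xi'=\xi-(\xi\cdot\nu)\nu .
\end{equation}
\end{prop}

\begin{proof}
Each $\rho_\omega$ is $1$-Lipschitz and vanishes on $\Theta$. Let $n_\omega$ be the unit vector $\nabla\rho_\omega$ outside $\Theta_\omega$, and let $n_\omega=0$ on $\Theta_\omega$. By Fubini's theorem, $DX=-\int\omega\otimes n_\omega\,d\omega$ almost everywhere. Fix a point $x\in\Omega$ where this holds.

If $\omega\cdot\nu\le0$, the convex function $s\mapsto\rho(x-s\omega)$ is smallest at $s=0$. Then $\rho_\omega=\rho$ and $n_\omega=\nu$. If $\omega\cdot\nu>0$, then $\rho_\omega<\rho$. We split this second hemisphere into
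\[
N_0=\{\omega:\rho_\omega=0\},\qquad N=\{\omega:0<\rho_\omega<\rho\}.
\]
For $\omega\in N$, the point of $\Theta_\omega$ nearest to $x$ has the form $y+s\omega$ with $y\in\Theta$ and $s>0$. Varying $s$ gives $n_\omega\cdot\omega=0$. Therefore
\begin{equation}\label{DX}
DX=\nu\otimes\nu-\int_N\omega\otimes n_\omega\,d\omega,\qquad \dv X=1 .
\end{equation}

We claim that
\begin{equation}\label{order}
\omega\in N\ \text{ and }\ \rho_{\omega'}\le\rho_\omega\quad\Longrightarrow\quad\omega'\cdot n_\omega\ge0 .
\end{equation}
Write $\rho_{\omega'}=|x-y'-s'\omega'|$ with $y'\in\Theta$. Here $s'>0$, since $\rho_{\omega'}<\rho$. As $y'$ lies in the convex set $\Theta_\omega$, we have $(x-y')\cdot n_\omega\ge\rho_\omega$. Hence
\[
\rho_\omega\ge\rho_{\omega'}\ge(x-y'-s'\omega')\cdot n_\omega\ge\rho_\omega-s'\,\omega'\cdot n_\omega,
\]
which proves \eqref{order}.

It suffices to prove \eqref{key} for real unit vectors $\xi$. Put $F_\xi(\omega)=\mu_\xi\{\omega':\rho_{\omega'}\le\rho_\omega\}$. By \eqref{half} and \eqref{order},
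\begin{equation}\label{F}
n_\omega\cdot\xi\ge2F_\xi(\omega)-1\qquad(\omega\in N).
\end{equation}
Let $a=\mu_\xi(N_0)$ and $b=\mu_\xi(N_0\cup N)=\frac12(1+\nu\cdot\xi)$. Every pair in $N\times N$ is ordered in at least one way by $\rho_\omega$. So $\int_NF_\xi\,d\mu_\xi\ge a(b-a)+\frac12(b-a)^2$, and
\[
\mathcal I(\xi):=-\int_Nn_\omega\cdot\xi\,d\mu_\xi\le b(1-b)-a(1-a)\le\tfrac14|\xi'|^2 .
\]
By \eqref{DX}, $DX[\xi]=(\nu\cdot\xi)^2+\mathcal I(\xi)+\mathcal I(-\xi)$, and \eqref{key} follows.

Finally, replacing $\Theta$ by $\{0\}$ changes each $\rho_\omega$ by at most $\max_\Theta|y|$. The field of $\{0\}$ is homogeneous of degree one, commutes with $O(d)$ and has divergence $1$. It is therefore $x/d$.
\end{proof}

The next lemma shows that $S$ controls the difference between $X$ and a gradient.

\begin{lem}\label{LA}
There is a function $A\in C^1(\R^d)$, $A\ge0$, equal to $|x|^2/(2d)$ for large $|x|$, such that $|(\nabla A-X)\cdot\xi|^2\le CS[\xi]$ almost everywhere in $\Omega$, for all $\xi\in\mathbb C^d$.
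\end{lem}

\begin{proof}
Let $q(x)=\mu_\nu(N)$. We first show that $S[\nu]\ge q/8$. By \eqref{DX}, $S[\nu]=\int_Nn_\omega\cdot\nu\,d\mu_\nu$. The integrand is nonnegative by \eqref{order}, because $\rho_\nu=0$. By \eqref{F} it is at least $\frac12$ where $F_\nu\ge\frac34$. If $q\le\frac14$, this is the case on all of $N$. If $q>\frac14$, then $F_\nu<\frac34$ on $N_0$, while $\mu_\nu\{F_\nu\ge\frac34\}\ge\frac14$, as for any distribution function. In both cases $S[\nu]\ge q/8$.

The form $S$ is bounded and nonnegative. The triangle inequality for $S^{1/2}$ and \eqref{key} now give
\[
|\xi'|^2+q\,|\xi\cdot\nu|^2\le CS[\xi].
\]
Moreover $X=\int(\rho-\rho_\omega)\omega\,d\omega$, so that $\rho-X\cdot\nu=\int_N\rho_\omega\,d\mu_\nu\in[0,q\rho]$. Since $q\to1$ at infinity, we can choose $\chi\in C_c^\infty$, $0\le\chi\le1$, equal to $1$ near $\{q\le\frac12\}$. Set $A=\chi\rho^2/2+(1-\chi)|x|^2/(2d)$. Then $\nabla A-X$ is bounded and $|(\nabla A-X)\cdot\nu|\le Cq$. The lemma follows.
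\end{proof}

\section{Pohozaev and virial identities outside the obstacle}\label{S3}

We call a vector field $Y$ \emph{admissible} if it is bounded and Lipschitz on $\R^d$, vanishes on $\Theta$, and satisfies $\dv Y\in W^{1,\infty}(\Omega)$. We write $\Lambda_Y=Y\cdot\nabla+\frac12\dv Y$.

\begin{lem}[Pohozaev identity]\label{LP}
If $Y$ is admissible, $v\in H^1_0(\Omega)$ and $\Delta v\in L^2(\Omega)$, then
\[
-2\re\int_\Omega\Delta\bar v\,\Lambda_Yv=\int_\Omega2DY[\nabla v]+\tfrac12\nabla\dv Y\cdot\nabla|v|^2 .
\]
\end{lem}

\begin{proof}
Since $v\in H^2_{\rm loc}(\Omega)$, the identity
\[
-2\re\int_\Omega\Delta\bar v\;Y\cdot\nabla v=\int_\Omega2DY[\nabla v]-|\nabla v|^2\dv Y
\]
holds for Lipschitz fields with compact support in $\Omega$. An admissible field satisfies $|Y|\le C\rho$. So cutting it off where $\rho\sim1/n$ and where $\rho\sim n$ gives a uniformly Lipschitz sequence, and the identity extends to $Y$ by dominated convergence. The remaining term is integrated by parts, using $v\dv Y\in H^1_0$.
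\end{proof}

\begin{prop}[Virial identities]\label{PV}
Let $u$ be a solution. For $\varphi\in W^{1,\infty}(\R^d)$,
\begin{equation}\label{cont}
\frac d{dt}\int\varphi|u|^2=2\int\nabla\varphi\cdot j .
\end{equation}
For admissible $Y$, the function $J_Y=\int Y\cdot j$ satisfies
\begin{equation}\label{vir}
J_Y'=\int_\Omega2DY[\nabla u]+\frac12\nabla\dv Y\cdot\nabla|u|^2-\frac{p-1}{p+1}|u|^{p+1}\dv Y .
\end{equation}
If $Y$ is a $C^1$ curve of admissible fields, the term $\int\partial_tY\cdot j$ is added on the right.
\end{prop}

\begin{proof}
To obtain \eqref{cont}, pair the equation with $\varphi u$. For \eqref{vir}, let $f=|u|^{p-1}u\in L^1_{\rm loc}(I;L^2)$. Let $u_\delta,f_\delta$ be the images of $u,f$ under the Dirichlet resolvent $(1-\delta\Delta)^{-1}$. Then $\partial_tu_\delta=i(\Delta u_\delta+f_\delta)\in L^1_{\rm loc}(I;H^1_0)$. Since $\Lambda_Y$ is antisymmetric,
\[
\frac d{dt}\im\int\bar u_\delta\,\Lambda_Yu_\delta=-2\re\int\overline{(\Delta u_\delta+f_\delta)}\,\Lambda_Yu_\delta .
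\]
We apply Lemma \ref{LP}, integrate in time and let $\delta\to0$. For almost every $t$ we have $|u|^{p+1}\in W^{1,1}(\R^d)$, so that $-2\re\int\bar f\Lambda_Yu=(\frac2{p+1}-1)\int|u|^{p+1}\dv Y$. This gives \eqref{vir}. The last assertion is the product rule.
\end{proof}

\section{Existence of blow-up solutions}\label{S4}

In this section $p\ge5$ and $E=E[u_0]<0$. By time reversal it is enough to assume $[0,\infty)\subset I$ and reach a contradiction.

\subsection{Solutions with finite variance}

\begin{proof}[Proof of Theorem \ref{T1} when $|x|u_0\in L^2$]
Taking $\varphi=\min(|x|,R)^2$ in \eqref{cont} shows that $\|xu(t)\|$ is locally bounded. Apply \eqref{vir} to $\chi(x/R)X$, where $\chi\in C_c^\infty$ equals $1$ near $0$. These fields are uniformly Lipschitz, and the gradient of their divergence is $O(1/R)$ in $\Omega$. Letting $R\to\infty$ in the time-integrated identity and using Proposition \ref{PX}, we get
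\[
J_X'=4E-2\mathcal D-\frac{p-5}{p+1}\int_\Omega|u|^{p+1},\qquad \mathcal D=\int_\Omega S[\nabla u]\ge0 .
\]
Thus $J_X(t)\le J_X(0)-K(t)$, where $K(t)=\int_0^t(4|E|+2\mathcal D)$.

Let $\mathcal V=\int A|u|^2\ge0$. By \eqref{cont} and Lemma \ref{LA}, $\mathcal V'\le2J_X+C\sqrt{\mathcal D}$. With $G(t)=\int_0^tK$, the Cauchy--Schwarz inequality gives
\[
2G(t)\le\mathcal V(0)+2tJ_X(0)+C\sqrt{tK(t)} .
\]
Since $K(t)\ge4|E|t$, it follows that $G\le C\sqrt{tG'}$ for $t\ge1$. This means $(1/G)'\le-c/t$ on $[1,\infty)$, which is impossible because $G>0$.
\end{proof}

\subsection{A local weight adapted to the mass}

We next build a weight whose Hessian is bounded below and whose Laplacian is large where a given density is concentrated. It is a smoothed version of the dual potential for transport onto densities below a given level; see \cite{DMSV} for that problem. We write $B_r=B(0,r)$, and we fix a smooth $\varphi_0>0$ equal to $1$ on $B_3$ and to $e^{-|x|}$ outside $B_4$.

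\begin{lem}\label{LB}
Let $0<r<\frac1{10}$. There are smooth functions $\varphi_1,\dots,\varphi_N$, which are $O(e^{-|x|})$ with all their derivatives, and a smooth concave function $\mathsf V$ on $(0,\infty)\times\R^N$, homogeneous of degree one, with the following property. For $f>0$ with $\int\varphi_0f<\infty$, put
\[
q_i=\int\varphi_if,\qquad a[f]=\sum_{i=0}^N\partial_i\mathsf V(q)\,\varphi_i .
\]
Then, with $c,C>0$ depending only on $d$:
\begin{enumerate}
\item[(i)] $|\nabla a[f]|\le Ce^{-|x|}$ and $D^2a[f]\ge-Ce^{-|x|}I$;
\item[(ii)] $\Delta a[f](x)\ge c\,\big(q_0^{-1}r^{-d}\int_{B(x,r)}f\big)^{1/d}-C$ for $x\in B_1$;
\item[(iii)] if $a[f]\not\equiv0$ and $\sqrt f\in H^1(B_3)$, then $q_0\le C_r\int_{B_3}|\nabla\sqrt f|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa\ge0$ be an even mollifier supported in $B_{3r}$, with $\kappa\ge cr^{-d}$ on $B_{2r}$. Let $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$, be equal to $1$ on $B_{3/2}$. The functions $F=\chi\,(\kappa*f)/q_0$ belong to a compact set $\mathcal F\subset C(\bar B_2)$ of nonnegative functions with integral at most $1$. For continuous $g\ge0$ on $\bar B_3$, with mean value $\bar g$, define
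\[
\psi_g(x)=\max_{y\in\bar B_3}\Big(-g(y)-\frac{|x-y|^2}2\Big),\qquad a_g=\kappa*(\chi\psi_g)+4\bar g\varphi_0,\qquad
\mathcal J_F(g)=\int\psi_gF+4\bar g .
\]
The function $|x|^2/2+\psi_g$ is convex. If $F$ comes from $f$, then $\mathcal J_F(g)=q_0^{-1}\int a_gf$.

Replacing $g$ by its largest $6$-Lipschitz minorant does not change $\psi_g$ on $B_3$. Subtracting $\min g$ from $g$ does not increase $\mathcal J_F$. So $\mathcal J_F$ attains its infimum on the compact set $\mathcal K$ of $6$-Lipschitz functions with minimum $0$. For $g\in\mathcal K$, the function $a_g$ satisfies the bounds in (i).

Let $g$ be a minimizer. Differentiating $\mathcal J_F(g+sg_*)$ at $s=0^+$, for continuous $g_*\ge0$, gives $\int g_*(x+\nabla\psi_g)F\le4\bar g_*$. Hence $x+\nabla\psi_g$ pushes $F$ forward to a density $F_*\le4/|B_3|$. We use the following fact \cite[Theorem 4.4]{Mc}: if the gradient of a convex function $\phi$ pushes a density $F$ forward to a density $F_*$, then $F=F_*(\nabla\phi)\det D^2\phi$ almost everywhere on $\{F>0\}$, where $D^2\phi$ is the Alexandrov Hessian. With the arithmetic-geometric mean inequality, this gives $\Delta\psi_g\ge cF^{1/d}-d$ in the sense of distributions. Thus $\Delta a_g\ge c\,\kappa*F^{1/d}-d$ on $\bar B_1$. By compactness of $\mathcal F\times\mathcal K$, there is $\sigma>0$ such that
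\begin{equation}\label{near}
g\in\mathcal K,\quad\mathcal J_F(g)\le\min\mathcal J_F+\sigma\quad\Longrightarrow\quad\Delta a_g\ge c\,\kappa*F^{1/d}-d-1\ \text{ on }\bar B_1 .
\end{equation}

Choose distinct $g_0=0,g_1,\dots,g_N\in\mathcal K$ such that $\min_i\mathcal J_F(g_i)\le\min\mathcal J_F+\sigma/2$ for all $F\in\mathcal F$. Note that $a_{g_0}=0$, and put $\varphi_i=a_{g_i}$ for $i\ge1$. Let $\Phi$ be a mollification of $\min(0,z_1,\dots,z_N)$ at a scale smaller than $1$, $\sigma/4$ and $\bar g_1,\dots,\bar g_N$. Then
\[
\mathsf V(q)=q_0\,\Phi(q_1/q_0,\dots,q_N/q_0)
\]
is smooth, concave and homogeneous. By construction, $a[f]$ is a convex combination of functions $a_{g_i}$ to which \eqref{near} applies, plus the term $(\Phi-z\cdot\nabla\Phi)\varphi_0$. The last coefficient has modulus at most $1$. This proves (i). It also proves (ii), because $F\ge cq_0^{-1}r^{-d}\int_{B(x,r)}f$ on $B(x,r)$.

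If $F\le2/|B_3|$, then $\mathcal J_F(g_i)\ge2\bar g_i$, since $\psi_g\ge-g$. In that case $a[f]=0$. Otherwise Poincar\'e's inequality for $\sqrt f$ on $B_3$ gives, at some point of $B_2$,
\[
(2q_0/|B_3|)^{1/2}<(\kappa*f)^{1/2}\le(q_0/|B_3|)^{1/2}+C_r\|\nabla\sqrt f\|_{L^2(B_3)} .
\]
This proves (iii).
\end{proof}

\subsection{Summation over scales}

\begin{prop}\label{PY}
Let $0<\eps<1$. There are a number $\ell_*$, fields $Y^n\in C^1(I;C^2_b(\R^d))$, and functions $b_n(t,x)\in[0,1]$ decreasing to a limit $b_\infty$, such that the following hold at all times, with $C$ depending only on $d$ and $p$:
\begin{enumerate}
\item[(a)] $|Y^n|\le\ell_*$, $DY^n$ is symmetric, $-C\eps I\le DY^n\le(1+C\eps)I$, and $\dv Y^n\ge1-b_n-C\eps$;
\item[(b)] $\|u\nabla\dv Y^n\|\le C\eps\|\nabla u\|$;
\item[(c)] $\int\beta\,j\cdot\partial_tY^n\le C\eps\|\nabla u\|^2$ whenever $0\le\beta\le1$ and $|\nabla\beta|\le1/\ell_*$;
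\item[(d)] $\int b_\infty|u|^{p+1}\le\eps\int|u|^{p+1}+\eps\|\nabla u\|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose, in this order and independently of time, $L$ large, $\eta$ small, $\delta$ small and $\ell_0$ large. Constants $C_L$ may depend on $L$, but not on the later parameters. Let $\gamma=\frac4{p-1}\le1$ and $\ell_k=\ell_0L^{-k}$. Put
\[
[h]_k(x)=\ell_k^{-d}\int e^{-|x-y|/\ell_k}h(y)\,dy .
\]
For $h>0$ we have $\ell_k|\nabla\log[h]_k|\le1$. Also $[h]_k\asymp h$ whenever $\ell_k|\nabla\log h|\le\frac34$. Set
\[
f=|u|^2+\ell_0^{-d},\quad m_k=[f]_k,\quad e_k=[|\nabla u|^2]_k,\quad v_k=\sqrt{e_k/m_k},\quad s_k=\frac2{\gamma\log L}\log\frac{\ell_k^\gamma m_k}\delta .
\]
Since $m_0\le C(1+M[u])\ell_0^{-d}$ and $\gamma<d$, we have $s_0\le0$ for large $\ell_0$.

Let $a_{k,y}=a[f(y+\ell_k\,\cdot)]$ be given by Lemma \ref{LB} with $r=2dL^{-1}\log L$. Let $\Psi(s)=\log(1+e^s)$, so that $0<\Psi'<1$ and $|(\log\Psi')'|\le1$. Starting from $b_0=1$, define
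\begin{gather*}
\theta_k=\eta\,b_k\Psi'(s_k),\qquad Y_k(x)=\ell_k^{1-d}\int\theta_k(y)\,(\nabla a_{k,y})\Big(\frac{x-y}{\ell_k}\Big)dy,\\
g_k=\dv Y_k+C_1\theta_k,\qquad b_{k+1}=b_k-g_k,\qquad Y^n=\sum_{k<n}Y_k .
\end{gather*}
Thus $b_k$ is the amount of divergence still available at the scale $\ell_k$. The stated regularity in time follows from \eqref{cont} and the lower bound on $f$.

\emph{Step 1: bounds at one scale.} We show by induction that $0<b_k\le1$ and $\ell_k|\nabla\log b_k|\le\frac14$. If this holds for $k$, then $\ell_k|\nabla\log\theta_k|\le\frac12$, since $L$ is large. By Lemma \ref{LB}, for a suitable $C_1=C_1(d)$,
\begin{equation}\label{one}
|Y_k|\le C\ell_k\theta_k,\qquad DY_k\ge-C\theta_kI,\qquad g_k\ge0,\qquad g_k+\ell_k|\nabla g_k|\le C_L\theta_k .
\end{equation}
For small $\eta$ the last quantity is at most $b_k/2$, and the claim for $k+1$ follows.

\emph{Step 2: proof of \textup{(a)}.} Call $k$ \emph{good} at $x$ if $m_{k+1}(x)\ge L^{\gamma/2}m_k(x)$. Since $e^{-(L-1)r}\le L^{-d}$,
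\[
m_{k+1}(x)\le L^d\ell_k^{-d}\int_{B(x,r\ell_k)}f+m_k(x).
\]
So if $k$ is good and $|y-x|<\ell_k$, the bracket in Lemma \ref{LB}(ii) for $a_{k,y}$ at $(x-y)/\ell_k$ is at least $cL^{\gamma/2}(\log L)^{-d}$. Hence $g_k\ge\Gamma_L\theta_k$ for good $k$, where $\Gamma_L\to\infty$ as $L\to\infty$.

We always have $s_{k+1}\le s_k+2d/\gamma$. If $k$ is not good, then $s_{k+1}\le s_k-1$. Therefore
\[
\Psi'(s_k)\le e\,\big(\Psi(s_k)-\Psi(s_{k+1})\big)+C\Psi'(s_k)\mathbf 1_{\{k\text{ good}\}} .
\]
Multiply by $\eta b_k$ and sum by parts. Since $b_k$ decreases, $\Psi\ge0$, $s_0\le0$ and $\sum g_k\le1$, we get
\begin{equation}\label{sum}
\sum_k\theta_k\le C\eta+C/\Gamma_L\le\eps,\qquad\text{and so}\qquad\sum_k\int\theta_ke_k\le C\eps\|\nabla u\|^2 .
\end{equation}
The field $Y^n$ is a gradient, $DY^n\ge-C\eps I$, and $\dv Y^n=1-b_n-C_1\sum_{k<n}\theta_k$. This gives (a), provided $\ell_*\ge C\ell_0$.

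\emph{Step 3: proof of \textup{(b)}.} Let $\mathcal A_k=\{y:a_{k,y}\not\equiv0\}$ and $\hat\theta_k=[\theta_k\mathbf 1_{\mathcal A_k}]_k\le C\eta$. Then $|\nabla\dv Y_k|\le C_L\hat\theta_k/\ell_k$. Since $\sum_{i\le k}\hat\theta_i/\ell_i\le C\eta/\ell_k$, it follows that
\[
|\nabla\dv Y^n|^2\le C_L\eta\sum_k\hat\theta_k\ell_k^{-2}.
\]
On $\mathcal A_k$ we have $m_k\le C_L\ell_k^2e_k$, by Lemma \ref{LB}(iii). Thus $\|u\nabla\dv Y^n\|^2\le C_L\eta\sum_k\int\theta_ke_k$. For small $\eta$, (b) follows from \eqref{sum}.

\emph{Step 4: proof of \textup{(c)}.} We have $[|j|]_k\le m_kv_k$. Put $D_k=\ell_k|\partial_t\log b_k|$. By \eqref{cont} and the homogeneity of $\mathsf V$,
\begin{equation}\label{dt}
\ell_k|\partial_t\theta_k|\le\theta_k(Cv_k+D_k),\qquad\ell_k|\partial_t\nabla^la_{k,y}(z)|\le C_Lv_k(y)e^{-|z|}\quad(l=1,2).
\end{equation}
For fixed $y$, let $q(t)$ be the vector of moments that defines $a_{k,y}$. By \eqref{cont} and concavity,
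\[
2\ell_k^{-1-d}\int j(x)\cdot(\nabla\partial_ta_{k,y})\Big(\frac{x-y}{\ell_k}\Big)dx=D^2\mathsf V(q)(\dot q,\dot q)\le0 .
\]
We use this inequality after writing $\beta(x)=\beta(y)+O(|x-y|/\ell_*)$. The remainder and the term containing $\partial_t\theta_k$ are estimated by \eqref{dt} and Lemma \ref{LB}(i). If $\ell_*\ge C_L\ell_0$, the result is
\begin{equation}\label{c1}
\int\beta\,j\cdot\partial_tY_k\le C\int\theta_k(v_k+D_k)m_kv_k\le C\int\theta_ke_k+C\int\theta_kD_k^2m_k .
\end{equation}

It remains to bound $D_k$. Let $h_k=b_k^{-1}[\theta_kv_k]_k$. Then $\ell_k|\nabla\log h_k|\le\frac54$ and $\theta_kv_k\le Cb_kh_k$. Differentiating $b_{k+1}=b_k-g_k$ and using \eqref{dt}, we find
\[
D_{k+1}\le\frac2L\Big(D_k+C_Lb_k^{-1}\big(\theta_kD_k+[\theta_kD_k]_k\big)+C_Lh_k\Big),\qquad D_0=0 .
\]
For $i<k$ we have $[\theta_kh_i]_k\le C\theta_kh_i\le C\eta b_kh_i$. For large $L$ and small $\eta$, induction therefore gives
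\[
D_k\le C_L\sum_{i<k}2^{i-k}h_i .
\]
By the Cauchy--Schwarz inequality, $h_i^2\le C\eta b_i^{-1}[\theta_iv_i^2]_i$. For $i<k$ we also have $\theta_k\le\eta b_i$ and $[m_k]_i\le Cm_i$. Hence
\[
\int\theta_kh_i^2m_k\le C\eta^2\int\theta_iv_i^2\,[m_k]_i\le C\eta^2\int\theta_ie_i .
\]
So $\sum_k\int\theta_kD_k^2m_k\le C_L\eta^2\sum_i\int\theta_ie_i$. Together with \eqref{c1} and \eqref{sum}, this proves (c).

\emph{Step 5: proof of \textup{(d)}.} Suppose that $b_\infty(x)>\eps$. By \eqref{sum}, $\sum_k\Psi'(s_k(x))\le1/\eta$. So $s_k(x)\ge0$ for at most $2/\eta$ indices, and therefore $s_k(x)\le C/\eta$ for all $k$. It follows that
\[
\ell^{-d}\int_{B(x,\ell)}|u|^2\le C_{L,\eta}\,\delta\,\ell^{-\gamma}
\]
for $\ell\le\ell_0$. By conservation of mass the same bound holds for $\ell\ge\ell_0$, if $\ell_0$ is large.

We conclude by Hedberg's argument \cite{He}. Let $\mathsf M$ be the Hardy--Littlewood maximal function of $|\nabla u|$. For almost every such $x$ and all $\ell>0$, Poincar\'e's inequality gives
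\[
|u(x)|\le C\ell\,\mathsf M(x)+(C_{L,\eta}\,\delta\,\ell^{-\gamma})^{1/2}.
\]
Optimizing in $\ell$, we get $|u(x)|^{p+1}\le(C_{L,\eta}\,\delta)^{(p-1)/2}\mathsf M(x)^2$. Since $\|\mathsf M\|\le C\|\nabla u\|$, (d) holds for small $\delta$.
\end{proof}

\subsection{Solutions without decay}

\begin{proof}[Proof of Theorem \ref{T1} when $p>5$]
Let $\beta(x)=\beta_0(\log|x|/\log R)$, where $\beta_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $|x||\nabla\beta|+|x|^2|D^2\beta|\le C/\log R$. For large $R$ the field
\[
Z^n=(1-\beta)X+\beta Y^n
\]
is admissible, and it is bounded uniformly in $n$ and $t$. By Propositions \ref{PX} and \ref{PY}(a), if $R$ is large enough in terms of $\eps$, $\ell_*$ and $\Theta$, then in $\Omega$
\[
DZ^n[\xi]\le(1+C\eps)|\xi|^2,\qquad\dv Z^n\ge1-b_n-C\eps,\qquad|\nabla\dv Z^n|\le|\nabla\dv Y^n|+\eps .
\]
We apply Proposition \ref{PV} with (b) and (c), integrate in time, let $n\to\infty$ and use (d). We also eliminate $\int|u|^{p+1}=(p+1)(\frac12\|\nabla u\|^2+|E|)$. This yields
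\[
\int_0^t\Big((p-1)|E|+\frac{p-5}2\|\nabla u\|^2-C\eps\big(\|\nabla u\|^2+|E|+M[u]\big)\Big)\le C_*\big(\|\nabla u(t)\|+\|\nabla u_0\|\big),
\]
where $C$ depends only on $d$ and $p$, and $C_*$ is independent of $t$.

If $p>5$, take $\eps$ small and put $K(t)=\int_0^t(1+\|\nabla u\|^2)$. Then $K\le C\sqrt{K'}$, that is, $(1/K)'\le-c$ on $(0,\infty)$. This is impossible, and Theorem \ref{T1} is proved.

If $p=5$ and $\|\nabla u\|$ is bounded, then for small $\eps$ the left side tends to infinity while the right side stays bounded. This proves the claim in Remark \ref{R}.
\end{proof}

\section{Existence of global solutions with negative energy}\label{S5}

We now prove Theorem \ref{T2}. We look for solutions of
\begin{equation}\label{ell}
\epsilon^2\Delta\Phi-\Phi+\Phi^p=0,\qquad\Phi>0,\qquad\Phi\in H^1_0(\Omega).
\end{equation}
We take $\epsilon=sh$, where $h\to0$ and $s\in[1,2]$ will be chosen later. Put
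\[
\Sigma=\partial\Theta,\qquad\mathcal P=\Sigma\times[1,2],\qquad T=(\log h)^2,\qquad\zeta_0=\tfrac12|\log h|,\qquad\sigma=\min\big(1,\tfrac{p-1}2\big).
\]
We write $A\lessapprox B$ if $A\le CT^CB$ with $C$ independent of $h$.

Let $\mathsf K\ge0$ be the shape operator of $\Sigma$, and $H=\operatorname{tr}\mathsf K>0$. We use the coordinates $x=y+\epsilon\tau\nu(y)$, with $y\in\Sigma$ and $\tau>0$. With $m=\det(I+\epsilon\tau\mathsf K)$ and $G=(I+\epsilon\tau\mathsf K)^{-2}$, we have $dx=\epsilon m\,dy\,d\tau$ and
\begin{equation}\label{lap}
\epsilon^2\Delta=m^{-1}\partial_\tau m\,\partial_\tau+\epsilon^2m^{-1}\dv_\Sigma(mG\nabla_\Sigma)=\partial_\tau^2+\epsilon H\partial_\tau+h^2\mathcal B .
\end{equation}
The operator $\mathcal B$ is a combination of $\partial_\tau$ and of tangential derivatives of order at most two. For $\tau\le4T$, its coefficients and all their derivatives on $\mathcal P$ are $\lessapprox1$.

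The even one-dimensional soliton, which solves $w''-w+w^p=0$, is
\[
w(\tau)=c_0e^{-\tau}\big(1+e^{-(p-1)\tau}\big)^{-2/(p-1)},\qquad c_0=(2p+2)^{1/(p-1)} .
\]
Multiplying its equation by $w$ and by $\tau w'$ gives
\begin{equation}\label{E1}
E_1:=\int_\R\frac{w'^2}2-\frac{w^{p+1}}{p+1}=\frac{p-5}{2(p-1)}\|w'\|^2<0 .
\end{equation}

\subsection{Approximate solutions}

For $z$ in a bounded set, let $\zeta=\zeta_0+z$, $w_\pm(\tau)=w(\tau\pm\zeta)$ and $W_z=w_--w_+$. With $\ee(\tau)=e^{-|\tau-\zeta_0|}$, we have for $\tau\ge0$
\begin{equation}\label{W}
W_z\asymp\min(\tau,1)\,\ee,\qquad|\partial_z^kW_z|\le C_kW_z,\qquad|\partial_z^kW_z'|\le C_k\ee .
\end{equation}
Let $\mathcal Y^0$ be $C[0,T]$ with the norm $\sup|g|/\ee$. Let $\mathcal Y^1$ be the space of $\phi\in C^1[0,T]$ with $\phi(0)=0$, with the norm $\sup(|\phi|+|\phi'|)/\ee$. We denote by $\|\cdot\|_k$ the $C^k(\mathcal P)$ norm of functions with values in $\R$, $\mathcal Y^0$ or $\mathcal Y^1$.

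Define $z_*$ on $\mathcal P$ by
\[
2c_0^2e^{-2z_*}=sH\|w'\|^2 .
\]
This is where we use $H>0$. A pair $(z,\phi):\mathcal P\to\R\times\mathcal Y^1$, depending on $h$, is called \emph{tame} if $\|z-z_*\|_k+\|\phi\|_k\lessapprox h^\sigma$ for every $k$.

\begin{prop}\label{PA}
For every $N$ there is a tame pair $(z,\phi)$, with $\phi$ of class $C^2$ and $\phi_\tau=0$ at $\tau=0$, such that for small $h$ the function $U=W_z+\phi$ satisfies
\[
|\epsilon^2\Delta U-U+U^p|\le h^N\quad\text{on }\mathcal P\times[0,T].
\]
\end{prop}

\begin{proof}
Let $L_z=-\partial_\tau^2+1-pw_-^{p-1}$ and $Q(t)=(1+t)^p-1-pt$. The residual $\mathcal R=\epsilon^2\Delta U-U+U^p$ equals $-L_z\phi+\mathcal N(z,\phi)$, where
\[
\mathcal N=(W_z^p-w_-^p+w_+^p)+p\,(W_z^{p-1}-w_-^{p-1})\phi+W_z^p\,Q(\phi/W_z)+\epsilon HU_\tau+h^2\mathcal BU .
\]
The first two brackets and all their $z$-derivatives are $O(\ee^pw_+/w_-)$ and $O(\ee^{p-1}w_+/w_-)$ respectively. For $\tau\ge1$ this is Taylor's formula. For $\tau\le1$ it follows from \eqref{W}, since $w_+\asymp w_-$ there. Moreover
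\[
\ee^{p-1}w_+/w_-\le C\ee^{p-1}e^{-2\min(\tau,\zeta_0)}\le Ch^\sigma .
\]
By \eqref{W}, $|\phi/W_z|\le C\|\phi\|_{\mathcal Y^1}$, and $Q$ is smooth near $0$ and vanishes there to second order. So for tame pairs, in $\mathcal Y^0$,
\begin{equation}\label{N}
\|\mathcal N(z,\phi)\|_k\lessapprox h^\sigma,\qquad
\|\mathcal N(z,\phi)-\mathcal N(\tilde z,\tilde\phi)\|_k\lessapprox h^\sigma\big(\|z-\tilde z\|_{k+2}+\|\phi-\tilde\phi\|_{k+2}\big).
\end{equation}

Next we invert $L_z$ modulo $w_-'$. Let $\hat w$ be the even solution of $\hat w''=(1-pw^{p-1})\hat w$ with $w''\hat w-w'\hat w'=1$. It is $O(e^{|\tau|})$ with all its derivatives. Put $\hat w_-=\hat w(\cdot-\zeta)$. Given $g\in\mathcal Y^0$, choose $\alpha$ such that $g^\perp=g-\alpha w_-'$ is orthogonal to $w_-'$ in $L^2(0,T)$, and set
\[
\mathcal G_zg=\hat w_-\int_0^\tau w_-'g^\perp-w_-'\int_0^\tau\hat w_-g^\perp .
\]
Then $L_z\mathcal G_zg=g^\perp$, and $\mathcal G_zg$ and its derivative vanish at $0$. The first integral also equals $-\int_\tau^T$, so it is $O(\ee^2)$. The second is $O(T)$. Hence $\mathcal G_z:\mathcal Y^0\to\mathcal Y^1$ and each of its $z$-derivatives have norm $O(T)$.

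The position of the layer comes from an energy balance. Write
\[
\tfrac12W_z'(0)^2=2w'(\zeta)^2=h\big(2c_0^2e^{-2z}+r(z)\big),
\]
where $r=O(h^\sigma)$ with all its derivatives. For a tame pair, define $\mathcal Z=\mathcal Z(z,\phi)$ by
\[
2c_0^2e^{-2\mathcal Z}=\int_0^T(sHU_\tau+h\mathcal BU)\,U_\tau\,d\tau-r(z).
\]
Since $\int_0^TW_z'^2=\|w'\|^2+O(hT)$ with all $z$-derivatives, we have
\begin{equation}\label{Z}
\|\mathcal Z(z,\phi)-z_*\|_k\lessapprox h^\sigma,\qquad
\|\mathcal Z(z,\phi)-\mathcal Z(\tilde z,\tilde\phi)\|_k\lessapprox h^\sigma\|z-\tilde z\|_{k+2}+\|\phi-\tilde\phi\|_{k+2}.
\end{equation}

Starting from $(z_0,\phi_0)=(z_*,0)$, define
\[
\phi_{n+1}=\mathcal G_{z_n}\mathcal N(z_n,\phi_n),\qquad z_{n+1}=\mathcal Z(z_n,\phi_{n+1}).
\]
By \eqref{N} and \eqref{Z} all these pairs are tame, and for every $n$ and $k$
\[
\|z_{n+1}-z_n\|_k+\|\phi_{n+1}-\phi_n\|_k\lessapprox h^{(n+1)\sigma}.
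\]
The loss of derivatives is harmless, because we take finitely many steps. For the pair $(z_n,\phi_{n+1})$ we obtain $\mathcal R=\alpha w_-'+O(h^{n\sigma})$ in $\mathcal Y^0$, for some function $\alpha$ on $\mathcal P$. Now $U(0)=0$, $U_\tau(0)=W_{z_n}'(0)$ and $\ee(T)=O(h^\infty)$. Therefore
\[
\int_0^T\mathcal R\,U_\tau\,d\tau=2c_0^2h\big(e^{-2z_{n+1}}-e^{-2z_n}\big)+O(h^\infty)=O(h^{n\sigma}).
\]
Since $\int_0^Tw_-'U_\tau\to\|w'\|^2$, we get $\alpha=O(h^{n\sigma})$. It remains to take $n\sigma>N$.
\end{proof}

\subsection{The linearized operator}

Fix $N\ge2$, and let $U$ be given by Proposition \ref{PA}. Let $\chi:[0,\infty)\to[0,1]$ be equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$, with $\chi$ and $\chi^{p-1}$ smooth. Set
\[
v=\chi(\tau/T)U,\qquad V=pv^{p-1},\qquad\mathcal L_s=-\epsilon^2\Delta+1-V\quad\text{on }H^2\cap H^1_0(\Omega).
\]
Then $\epsilon^2\Delta v-v+v^p=O(h^N)$. By \eqref{W}, $V$ and its derivatives on $\mathcal P$ are bounded, and $\tau V_\tau$ is continuous and $O(T)$. The essential spectrum of $\mathcal L_s$ is $[1,\infty)$.

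We first study the Dirichlet operator $\mathcal H=-\partial_\tau^2+1-V$ on $(0,4T)$, at a fixed point of $\mathcal P$. Let $\mu_1<\mu_2$ be its lowest eigenvalues, with normalized eigenfunctions $Z>0$ and $\psi$. On $\R$, the operator $-\partial_\tau^2+1-pw^{p-1}$ has the null vector $w'$, which changes sign once. So it has exactly one negative eigenvalue $-\lambda_0$, with an even normalized eigenfunction $Z_0>0$. Since $V-pw_-^{p-1}\to0$ uniformly, the min-max principle gives, uniformly on $\mathcal P$,
\[
\mu_1\to-\lambda_0,\qquad\mu_2\to0,\qquad Z(\cdot+\zeta)\to Z_0,\qquad\psi(\cdot+\zeta)\to w'/\|w'\| ,
\]
for a suitable choice of the sign of $\psi$. The eigenfunctions converge in $L^2$, and also uniformly, being bounded in $H^1$. As $\mu_2-\mu_1\ge c$, the map $y\mapsto Z$ is bounded in $C^2(\Sigma;L^2)$.

\begin{lem}\label{Lmu}
For small $h$ we have $\mu_2\ge h^{3/2}$ on $\mathcal P$.
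\end{lem}

\begin{proof}
By \eqref{lap}, $|v_{\tau\tau}+\epsilon Hv_\tau-v+v^p|\lessapprox h^2$. Multiply by $\tilde\psi'$, where $\tilde\psi=e^{\epsilon H\tau/2}\psi$, and integrate by parts. This gives
\[
\Big|\Big(\mu_2+\frac{\epsilon^2H^2}4\Big)\int v_\tau\tilde\psi\,d\tau-v_\tau(0)\psi'(0)\Big|\lessapprox h^2 .
\]
The integral tends to $\|w'\|$, and $v_\tau(0)\asymp h^{1/2}$.

Fix $a>0$ such that $V\le\frac12$ on $[0,\zeta-a]$. On this interval $\psi''=(1-V-\mu_2)\psi$, with a coefficient between $0$ and $1+o(1)$. Also $\psi(0)=0$ and $\psi(\zeta-a)\ge c>0$. By comparison, $\psi'(0)\ge e^{-(1+o(1))\zeta}=h^{1/2+o(1)}$. Hence $\mu_2\ge h^{1+o(1)}$.
\end{proof}

\begin{lem}\label{Lcross}
For small $h$, if $\mathcal L_sf=\lambda f$ with $f$ real, $\|f\|=1$ and $|\lambda|\le h^2$, then $\langle s\,\partial_s\mathcal L_sf,f\rangle\ge\lambda_0$.
\end{lem}

\begin{proof}
Since $V=0$ for $\tau\ge T$, testing the equation against truncations of $e^\tau f$ gives $\int e^\tau(f^2+\epsilon^2|\nabla f|^2)\le Ce^T$. Put $\varphi=(\epsilon m)^{1/2}\chi(\tau/4T)f$. By \eqref{lap}, in $L^2(\Sigma\times(0,4T))$,
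\begin{equation}\label{conj}
\|\varphi\|=1+O(h^\infty),\qquad\|\nabla_\Sigma\varphi\|\le C/h,\qquad\mathcal H\varphi-\epsilon^2\dv_\Sigma(G\nabla_\Sigma\varphi)=O(h^2).
\end{equation}
Write $\varphi=b(y)Z+\varphi^\perp$, with $\int Z\varphi^\perp d\tau=0$ for each $y$. Then $\|b\|\le C$ and $\|\nabla_\Sigma b\|\le C/h$. We show that $\varphi^\perp$ is small.

Differentiating the orthogonality relation and integrating by parts on $\Sigma$, we get
\[
\iint Z\,\nabla_\Sigma b\cdot\nabla_\Sigma\varphi^\perp=\int_\Sigma b\,\dv_\Sigma\Big(\int\varphi^\perp\nabla_\Sigma Z\,d\tau\Big)=O\big(1+\|\nabla_\Sigma\varphi^\perp\|\big).
\]
Since $G=I+O(hT)$, it follows that $\iint G\nabla_\Sigma(bZ)\cdot\nabla_\Sigma\varphi^\perp=O(1+T\|\nabla_\Sigma\varphi^\perp\|)$. Testing \eqref{conj} against $\varphi^\perp$ and using Lemma \ref{Lmu}, we obtain
\[
h^{3/2}\|\varphi^\perp\|^2+\tfrac12h^2\|\nabla_\Sigma\varphi^\perp\|^2\le Ch^2\big(1+T\|\nabla_\Sigma\varphi^\perp\|\big).
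\]
Thus $\|\varphi^\perp\|\lessapprox h^{1/4}$ and $\|b\|\to1$.

At fixed $x$ we have $s\,\partial_s\tau=-\tau$. Let $V_s$ denote the derivative at fixed $(y,\tau)$. By the eigenvalue equation,
\begin{align*}
\langle s\,\partial_s\mathcal L_sf,f\rangle&=2\lambda+\int_\Omega(2V-2+\tau V_\tau-sV_s)f^2\\
&=\int_\Sigma b^2\int_0^{4T}(2V-2+\tau V_\tau-sV_s)Z^2\,d\tau\,dy+o(1).
\end{align*}
Multiplying $\mathcal HZ=\mu_1Z$ by $Z$ and by $\tau Z'$ gives
\[
\int_0^{4T}(2V-2+\tau V_\tau)Z^2\,d\tau=-2\mu_1+4TZ'(4T)^2\ge2\lambda_0+o(1).
\]
Finally, $V_s(\cdot+\zeta)$ is bounded and converges locally uniformly to the odd function $-(\partial_sz_*)(pw^{p-1})'$. Since $Z_0$ is even, $\int V_sZ^2\,d\tau\to0$. The lemma follows.
\end{proof}

\begin{prop}\label{Pgap}
For every small $h$ there is $s\in[1,2]$ such that $\mathcal L_s$ is invertible and the norm of $\mathcal L_s^{-1}$ on $L^2\cap L^\infty(\Omega)$ is at most $Ch^{-2d-1}$.
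\end{prop}

\begin{proof}
Let $\lambda_i(s)$, $i\ge1$, be the min-max values of $\mathcal L_s$. They are Lipschitz functions of $s$. The potential $V$ is bounded and supported in a fixed ball. So by Neumann bracketing on cubes of side $h$, we have $\lambda_i\ge\frac12$ for $i\ge Ch^{-d}$.

At almost every $s$ with $\lambda_i(s)<\frac12$, first order perturbation theory gives $\lambda_i'(s)=\langle\partial_s\mathcal L_sf,f\rangle$ for some normalized eigenfunction $f$. By Lemma \ref{Lcross}, $\lambda_i'\ge\lambda_0/2$ almost everywhere on the set $\{|\lambda_i|<h^{d+1}\}$. Integrating the derivative of the truncation of $\lambda_i$ at $\pm h^{d+1}$ shows that this set has measure $O(h^{d+1})$. The union over $i$ has measure $O(h)$. For $s$ outside it, $\|\mathcal L_s^{-1}\|_{L^2\to L^2}\le h^{-d-1}$.

Let $\mathsf G$ be the kernel of $(1-\epsilon^2\Delta)^{-1}$ on $\R^d$. If $\mathcal L_sf=g$, the maximum principle gives $|f|\le\mathsf G*(C|f|+|g|)$. The $d$-fold convolution power of $\mathsf G$ has $L^2$ norm $C\epsilon^{-d/2}$. Iterating $d$ times therefore yields $\|f\|_{L^\infty}\le Ch^{-d/2}\|f\|+C\|g\|_{L^\infty}$.
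\end{proof}

\subsection{Standing waves}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $s$ from Proposition \ref{Pgap}. We look for $\Phi=v+f$, where
\[
f=\mathcal L_s^{-1}\big(\epsilon^2\Delta v-v+v^p+\mathcal Q(f)\big),\qquad\mathcal Q(f)=(v+f)_+^p-v^p-Vf .
\]
On the ball of radius $h^{N/2}$ in $L^2\cap L^\infty$, the map $\mathcal Q$ has Lipschitz constant $O(h^{N\min(1,p-1)/2})$. If $N$ is large in terms of $d$ and $p$, the right side is a contraction of this ball for small $h$. Its fixed point lies in $H^2\cap H^1_0$ and satisfies $\epsilon\|\nabla f\|\le Ch^{N/2}$.

The function $\Phi$ is nonzero and solves $(1-\epsilon^2\Delta)\Phi=\Phi_+^p$. By the maximum principle it is positive, so it solves \eqref{ell}. Being bounded and square integrable, it tends to zero at infinity by interior estimates. Comparison with $Ce^{-|x|/(2\epsilon)}$ then shows that it decays exponentially.

Thus $u=e^{it/\epsilon^2}\epsilon^{-2/(p-1)}\Phi$ is a global solution of \eqref{NLS}. In the coordinates $(y,\tau)$ we find, as $h\to0$,
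\[
M[u]=\epsilon^{1-\frac4{p-1}}|\Sigma|\big(\|w\|^2+o(1)\big),\qquad E[u]=\epsilon^{-1-\frac4{p-1}}|\Sigma|\big(E_1+o(1)\big).
\]
By \eqref{E1}, $E_1<0$. So $E[u]$ and $E[u]/M[u]$ tend to $-\infty$, and Theorem \ref{T2} is proved.
\end{proof}

\end{document}
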